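\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\par\noindent{\bf Proof: }}
\newcommand{\Done}{\hfill\rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\F}[1]{\mathsf{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Id}{\mathrm{Id}}

\title{The degrees of the prefix fragments of the theories of normed and
metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solovay, Arthan and Harrison found the many-one degrees of the two-sorted
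theories of real normed spaces, Banach spaces and metric spaces. We find the
degrees of their quantifier prefix fragments, with two exceptions. In each
finite dimension $d\ge2$, validity for sentences with $n$ quantifier blocks,
the first existential, is $\Pi^1_n$-complete for every $n\ge1$. In particular,
the purely existential theory of normed planes is $\Pi^1_1$-complete.

For arbitrary normed, Banach or metric spaces, the $\exists\forall$ fragment is
$\Pi^2_1$-complete, and so is as hard as the whole theory. The $\forall\exists$
fragment is $\Pi^1_1$-complete for normed spaces, for Banach spaces and for
infinite-dimensional normed spaces, but $\Pi^1_2$-complete for
infinite-dimensional Banach spaces. All these results also hold without
multiplication. The two exceptions are the purely existential fragments in
infinite dimension, which are tied to a question of Ostrovskii.
\end{abstract}

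\section{Introduction}

Consider first-order statements about a real normed space, with quantifiers
over vectors and over scalars. Solovay, Arthan and Harrison \cite{SAH} showed
that the set of such statements valid in a given finite dimension $d\ge2$ is
many-one equivalent to second-order arithmetic. If the dimension is
unrestricted or infinite, the set is complete for the class $\Pi^2_1$ of
third-order arithmetic. Their reductions use unboundedly many alternations of
quantifiers. For short prefixes they proved that the universal and existential
fragments of the theory of all normed spaces are decidable, and that the
$\forall\exists$ and $\exists\forall$ fragments are not. Arthan \cite{Ar1}
extended the undecidability to the language without multiplication. These
proofs reduce Hilbert's tenth problem, so the lower bound they give is
$\Pi^0_1$.

We determine where each fragment lies between these bounds.
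Table~\ref{tab} gives the outcome. The decidable entries follow from
\cite{SAH}; the completeness results are the contribution of this paper.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
class of spaces & $\forall$ & $\exists$ & $\forall\exists$ &
 $\exists_n$ and $\forall_{n+1}$, $n\ge2$\\ \hline
normed, of dimension $d$, $2\le d<\infty$ & dec. & $\Pi^1_1$ & $\Pi^1_1$ & $\Pi^1_n$\\
finite-dimensional normed & dec. & dec. & $\Pi^1_1$ & $\Pi^1_n$\\
all normed; all Banach & dec. & dec. & $\Pi^1_1$ & $\Pi^2_1$\\
infinite-dimensional normed & dec. & ? & $\Pi^1_1$ & $\Pi^2_1$\\
infinite-dimensional Banach & dec. & ? & $\Pi^1_2$ & $\Pi^2_1$\\
all metric; all complete metric & dec. & dec. & dec. & $\Pi^2_1$
\end{tabular}
\caption{The complexity of validity. A subscript on a quantifier counts blocks,
so $\exists_2$ is $\exists\forall$; ``dec.'' means decidable.}
\label{tab}
\end{table}

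Three features of the table deserve comment. First, the decidability of the
existential fragment is due entirely to the spaces of dimension less than two.
An existential sentence holds in all spaces of dimension at least two iff it
holds in all planes, and that problem is not even hyperarithmetical. Second,
the hierarchy of degrees is infinite in finite dimensions, but stops at
$\exists\forall$ when infinite dimensions are admitted. Third, metric
completeness changes the degree of a fragment, although it does not change the
degree of the full theory.

The paper is arranged as follows. Section~\ref{sec:lang} fixes the languages,
states the main theorem and proves the upper bounds.
Section~\ref{sec:closed} treats an auxiliary problem about unknown closed
subsets of the unit interval. Section~\ref{sec:finite} encodes such sets in
small perturbations of the 1-norm, and shows that a universal sentence can
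force the existence of coordinates in which to read them.
Section~\ref{sec:banach} deals with the $\forall\exists$ fragment for
infinite-dimensional Banach spaces, and Section~\ref{sec:third} with the
$\Pi^2_1$ entries. Section~\ref{sec:remarks} discusses related work and the two
entries that we have not determined.

\section{The fragments and their upper bounds}\label{sec:lang}

\subsection{Languages and notation}

We use the languages of \cite{SAH}. Each has a sort of scalars, always
interpreted as the ordered field $\R$, with a constant for each rational. The
language $\LL_N$ of normed spaces adds a sort of vectors, the vector space
operations and the norm. The language $\LL_M$ of metric spaces adds a sort of
points and the distance function. A formula is {\em additive} if it uses
multiplication only by rational constants.

A formula is $\exists_n$ (resp.\ $\forall_n$) if it is prenex with $n$
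alternating blocks of quantifiers, the first existential (resp.\ universal).
Blocks may be empty, and quantifiers of both sorts count. We put formulas in
prenex form without comment; in this sense each class is closed under $\land$
and $\lor$. The classes $\Sigma^1_n$, $\Pi^1_n$, $\Sigma^2_1$ and $\Pi^2_1$ are
lightface, and hardness and completeness refer to many-one reductions
\cite{Rogers}. A $\Sigma^2_1$ sentence consists of one existential quantifier
over sets of subsets of $\N$, followed by a formula whose quantifiers range
over numbers and sets of numbers.

\begin{Theorem}\label{thm:main}
For each class of spaces and each prefix class with an entry other than ``?''
in Table~\ref{tab}, the set of valid sentences is decidable or is complete for
the class shown, as indicated. The same holds for the set of valid additive
sentences.
\end{Theorem}

We will work with the dual problem of satisfiability, proving upper bounds for
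the full languages and lower bounds for the additive ones. We write $I=[0,1]$,
and $|\cdot|$ for a Hilbert space norm. The 1-sum $V\oplus_1W$ is $V\times W$
with the norm $\|\V v\|+\|\V w\|$. An extreme point of the unit ball of a
summand remains extreme in the 1-sum.

\subsection{Upper bounds}

The decidable entries come from three results of \cite{SAH}. Satisfiability of
$\exists\forall$ sentences in metric spaces is decidable, and a satisfiable one
has a finite, hence complete, model \cite[\S4.1]{SAH}. An existential sentence
holds in all normed spaces iff it holds in the zero space. Finally,
\cite[\S7]{SAH} effectively turns an existential sentence $\phi$ of $\LL_N$ into
a sentence about vector spaces that holds in $V$ iff some norm on $V$ satisfies
$\phi$, and \cite[\S6]{SAH} computes the dimensions in which such a sentence
holds. Completeness is immaterial here: the span of the witnesses for $\phi$
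and its 1-sum with $\ell_2$ are both Banach spaces satisfying $\phi$.

The $\Pi^2_1$ upper bounds are in \cite[\S5.2]{SAH}. For complete metric spaces,
use the L\"owenheim--Skolem theorem stated at the end of that section: a
satisfiable sentence has a complete model of cardinality at most $2^{\aleph_0}$.
Such a model is coded by a set of reals, and its completeness is expressed by
quantifiers over reals. The next lemma supplies the other upper bounds.

\begin{Lemma}\label{lem:upper}
(i) For $n\ge1$, satisfiability of $\exists_{n+1}$ sentences in normed spaces of
a given finite dimension, or of some finite dimension, is $\Sigma^1_n$.
(ii) Satisfiability of $\exists\forall$ sentences is $\Sigma^1_1$ for normed
spaces, Banach spaces and infinite-dimensional normed spaces, and $\Sigma^1_2$
for infinite-dimensional Banach spaces.
\end{Lemma}
\Proof
(i) Code a norm on $\R^d$ by a real listing its values on $\Q^d$. Being a code
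is arithmetical: one requires the seminorm laws over $\Q$ and a lower bound by
a positive multiple of the 1-norm. Terms denote continuous functions that are
computable from the code.

We claim that an existential formula defines an arithmetical relation between
the code and the free variables, uniformly in $d$ and the formula. Replace
$\V v=\V w$ by $\|\V v-\V w\|=0$, introduce coordinates and use disjunctive
normal form. It then suffices to consider the solvability in $y\in\R^k$ of a
finite system $f_i(y)\ge0$, $g_j(y)>0$. By continuity and compactness this is
equivalent to
\[
\exists m\ge1\ \forall l\ge1\ \exists y\in\Q^k\ \Big(|y|\le m\land
\bigwedge_i f_i(y)>-1/l\land\bigwedge_j g_j(y)>1/m\Big),
\]
which proves the claim. Thus the last block of an $\exists_{n+1}$ sentence is
arithmetical. The first block merges with the existential quantifier over
codes, leaving $n$ blocks of real quantifiers.

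(ii) An $\exists\forall$ sentence passes to every subspace containing its
witnesses. So if it has a model, it has a finite-dimensional one, and (i)
applies. If it has an infinite-dimensional model, it has one on the vector
space $\bigcup_d\R^d$. There the universal part holds iff it holds in every
$\R^d$ containing the witnesses, which is arithmetical by the claim. If it has
an infinite-dimensional Banach model, it has one that is the completion of a
norm on $\bigcup_d\R^d$. Vectors are then coded by rapidly converging sequences
of rational vectors, and the universal part is $\Pi^1_1$.
\Done

\section{Sentences about closed sets of real numbers}\label{sec:closed}

Let $\LL_P$ be the language whose variables range over $I$ and whose atomic
formulas are polynomial inequalities with rational coefficients and
$Z(x)$, $K(x)$, $A(x)$, $E(x)$. A {\em closed model} of a sentence is an
interpretation of the four predicates by closed subsets of $I$ that makes it
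true. Define a universal sentence by
\begin{align*}
\F{Int}:={}&Z(1)\land\forall x\,(\tfrac12<x<1\Rightarrow\lnot Z(x))\\
&\land\forall x\,y\,\big(y(1+x)=x\Rightarrow(Z(x)\Leftrightarrow Z(y))\big).
\end{align*}

\begin{Lemma}\label{lem:re}
A set $Z\subseteq I$ satisfies $\F{Int}$ iff
$Z\setminus\{0\}=\{1,\frac12,\frac13,\ldots\}$. From an index of a recursively
enumerable (r.e.) set $W\subseteq(\Q\cap I)^r$ one can compute an existential
formula that defines $W$ whenever $\F{Int}$ holds.
\end{Lemma}
\Proof
The map $x\mapsto x/(1+x)$ is an increasing bijection from
$(\frac1{m+1},\frac1m]$ to $(\frac1{m+2},\frac1{m+1}]$, which gives the first
assertion by induction. By Matiyasevich's theorem \cite{Mat}, every r.e.\
relation on the positive integers is, effectively, the projection of the set
of positive integer zeros of an integer polynomial. Apply this to the relation
$((a_i-1)/b_i)_{i\le r}\in W$, adjoin the equations $b_ix_i=a_i-1$, and quantify
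all the integer variables existentially. Now replace each integer variable by
$1/z$, where $Z(z)\land z>0$, and clear denominators.
\Done

So, given $\F{Int}$, a universal condition imposed for all parameters in an r.e.\
set of rational tuples is a single universal sentence.

Call a closed set $F\subseteq I$ {\em effective} if there is a computable
sequence of finite sets $F_l\subseteq F\cap\Q$ such that every point of $F$ is
within $2^{-l}$ of $F_l$. Given $\F{Int}$, a universal sentence can say that a
closed predicate equals $F$. It requires the predicate to hold on each $F_l$,
and to fail on each rational interval $[q,q']\subseteq I$ whose distance from
some $F_l$ exceeds $2^{-l}$.

Fix $n\ge1$, and let $B=2^{n+2}$ and $\Delta=\{0,\ldots,B/2-1\}$. For a finite or
infinite string $\gamma$ and a finite string $\tau$ over $\Delta$, put
\[
\val(\gamma)=\sum_{j\ge0}\gamma(j)B^{-j-1},\qquad
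q_\tau=\val(\tau)+\tfrac12B^{-|\tau|}.
\]
The numbers $q_\tau$ and $\val(\gamma)$, $\gamma\in\Delta^\N$, are all distinct,
since they have different base $B$ expansions omitting the digit $B-1$. If $T$
is a non-empty tree of strings over $\Delta$, with set of infinite branches
$[T]$, then
\[
F_T=\{q_\tau\mid\tau\in T\}\cup\{\val(\gamma)\mid\gamma\in[T]\}
\]
is closed, by K\"onig's lemma. If $T$ is recursive, the sets
$\{q_\tau\mid\tau\in T,\ |\tau|\le l\}$ show that $F_T$ is effective. The Cantor
set $K_0=\val(\{0,1\}^\N)$ is effective too.

Let $\F{Path}$ be the universal sentence that, given $\F{Int}$, asserts
$A(q_\emptyset)$ and
\[
A(q_\tau)\Rightarrow A(q_{\tau0})\lor A(q_{\tau1})
\quad\text{for every binary string }\tau.
\]
If $\F{Path}$ holds, there is $\alpha\in\{0,1\}^\N$ with $q_{\alpha|l}\in A$ for
all $l$, and then $\val(\alpha)\in A$ if $A$ is closed. Conversely, for any
$\alpha$, the closed set
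$A_\alpha=\{q_{\alpha|l}\mid l\in\N\}\cup\{\val(\alpha)\}$ satisfies $\F{Path}$
and meets $K_0$ only in $\val(\alpha)$.

\begin{Theorem}\label{thm:closed}
For each $n\ge1$, the set of $\forall_n$ sentences of $\LL_P$ that have a closed
model is $\Sigma^1_n$-hard.
\end{Theorem}
\Proof
A $\Sigma^1_n$ set $S\subseteq\N$ has the normal form
\[
e\in S\iff\exists\alpha_1\forall\alpha_2\cdots Q\alpha_n\
M_e(\alpha_1,\ldots,\alpha_n),
\]
where the $\alpha_i$ range over $\{0,1\}^\N$ and $M_e$ is uniformly $\Sigma^0_2$
if $n$ is even and $\Pi^0_2$ if $n$ is odd \cite[Ch.~16]{Rogers}. Let $N_e$ be
$M_e$ in the first case and $\lnot M_e$ in the second, and write it as
$\exists m\forall l\,R(e,m,\alpha_1|l,\ldots,\alpha_n|l)$ with $R$ recursive.

Identify a tuple $(\tau_0,\ldots,\tau_n)$ of binary strings of equal length with
the string $\sum_i2^i\tau_i$ over $\Delta$. Put the tuple in $T_e$ if $\tau_0$
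contains no 1, or if its first 1 is in position $m$ and
$R(e,m,\tau_1|l,\ldots,\tau_n|l)$ holds for all $l\le|\tau_0|$. Then $T_e$ is a
recursive tree, and $N_e(\alpha_1,\ldots,\alpha_n)$ holds iff
$(\alpha_0,\ldots,\alpha_n)\in[T_e]$ for some $\alpha_0$ that is not identically
zero. Hence, when $K=K_0$, $E=F_{T_e}$ and $x_i=\val(\alpha_i)$, the relation
$N_e$ is expressed by
\[
\chi:=\exists x_0\,y\,\Big(K(x_0)\land x_0>0\land y=\sum_{i=0}^n2^ix_i
\land E(y)\Big).
\]
Let $\mu$ be $\chi$ for even $n$ and $\lnot\chi$ for odd $n$. Let $\theta_e$ be
the conjunction of $\F{Int}$, $\F{Path}$, the universal sentences saying $K=K_0$
and $E=F_{T_e}$, and
\[
\forall x_1\in A\cap K\ \ \forall x_2\in K\ \ \exists x_3\in K\cdots
Qx_n\in K\ \ \mu.
\]
This is a $\forall_n$ sentence; for $n=1$ the last conjunct is just
$\forall x_1\in A\cap K\ \lnot\chi$. In a closed model of $\theta_e$ the set
$A\cap K$ is non-empty, and any of its points gives a witness for $e\in S$.
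Conversely, a witness $\alpha_1$ gives a closed model with $A=A_{\alpha_1}$.
\Done

\section{Finite-dimensional normed spaces}\label{sec:finite}

\subsection{Encoding closed sets in a norm}

Fix an integer $d\ge2$ and a rational $\delta$ with $0<\delta\le1/16$. For a
closed set $G\subseteq I$ containing $0$ and $1$, let $\X_G$ be $\R^d$ with the
norm
\begin{equation}\label{eq:norm}
\|\V x\|_G=\max_{1\le i\le d,\ w\in G}\Big(\big(1+\delta(1-w^2)\big)|x_i|
+\frac{1+w}2\sum_{j\ne i}|x_j|\Big).
\end{equation}
This is a maximum of weighted 1-norms. It is invariant under signed
permutations of the coordinates and strictly increasing in each $|x_j|$, and
$\|\V x\|_1\le\|\V x\|_G\le(1+\delta)\|\V x\|_1$.

\begin{Lemma}\label{lem:XG}
(i) If $1\le|x_j|\le4$ for all $j$, then $\|\V x\|_G=\|\V x\|_1$.
(ii) For $t\in I$,
$\|\V e_1+4\delta t\V e_2\|_G=1+\delta\big((1+t)^2-\dist(t,G)^2\big)$.
(iii) $\V e_2/(1+\delta)$ is an extreme point of the unit ball of $\X_G$.
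\end{Lemma}
\Proof
The term of (\ref{eq:norm}) with index $(i,w)$ equals
\[
\|\V x\|_1+(1-w)\Big(\delta(1+w)|x_i|-\tfrac12\sum_{j\ne i}|x_j|\Big),
\]
so it is at most $\|\V x\|_1$ if $\sum_{j\ne i}|x_j|\ge4\delta|x_i|$. This proves
(i), and shows that only $i=1$ matters in (ii). There the term with index
$(1,w)$ is $1+\delta((1+t)^2-(t-w)^2)$. For (iii), the given vector lies in the
unit ball of $\X_G$ and is a vertex of the larger unit ball of the weighted
1-norm with index $(2,0)$.
\Done

To avoid multiplying vectors by scalar variables we use the additive formulas
\begin{align*}
\F{Seg}(\V u,t,\V v)&:=\|\V v\|=t\land\|\V u-\V v\|=1-t,\\
\F{Ext}(\V u)&:=\|\V u\|=1\land\forall t\,\V v\,\V v'\,
\big(\F{Seg}(\V u,t,\V v)\land\F{Seg}(\V u,t,\V v')\Rightarrow\V v=\V v'\big).
\end{align*}
Every extreme point $\V u$ of the unit ball of a non-zero space satisfies
$\F{Ext}$. Indeed, for $0<t<1$, $\F{Seg}(\V u,t,\V v)$ makes $\V u$ a proper convex
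combination of the unit vectors $\V v/t$ and $(\V u-\V v)/(1-t)$, so that
$\V v=t\V u$. In any normed space, if $\F{Ext}(\V u)$ holds and $t\in I$, then
$t\V u$ is the only solution $\V v$ of $\F{Seg}(\V u,t,\V v)$. Therefore
\begin{equation}\label{eq:unnest}
\phi(t\V u)\iff\exists\V v\,(\F{Seg}(\V u,t,\V v)\land\phi(\V v))
\iff\forall\V v\,(\F{Seg}(\V u,t,\V v)\Rightarrow\phi(\V v)).
\end{equation}

Any two vectors $\V a,\V b$ in a normed space determine continuous functions
$k,s$ on $I$ and closed sets $H_1,\ldots,H_4\subseteq I$ as follows:
\begin{align*}
k(t)&=\delta^{-1}(\|\V a+4\delta t\V b\|-1)-1-2t,\qquad s(t)=100\,k(t/10),\\
H_j&=\{t\in I\mid100\,k((2j+t)/10)=4j^2+4jt+s(t)\}.
\end{align*}
Call $(\V a,\V b)$ a {\em coding pair} if $\F{Ext}(\V b/(1+\delta))$ holds and
$s(t)=t^2$ on $I$. We then say that it {\em codes} the interpretation
$(Z,K,A,E)=(H_1,H_2,H_3,H_4)$.

\begin{Lemma}\label{lem:translate}
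(i) For any four closed subsets of $I$ there is a $G$ such that
$(\V e_1,\V e_2)$ codes them in $\X_G\oplus_1W$, for every normed space $W$.
(ii) From a $\forall_n$ sentence $\theta$ of $\LL_P$, $n\ge1$, one can compute an
additive $\forall_n$ formula $\theta^*(\V a,\V b)$ that holds in a normed space
iff $(\V a,\V b)$ is a coding pair and codes a model of $\theta$.
\end{Lemma}
\Proof
(i) Given closed sets $F_1,\ldots,F_4$, take
\[
G=[0,\tfrac1{10}]\cup\{1\}\cup\{(2j+t)/10\mid1\le j\le4,\ t\in F_j\}.
\]
By Lemma~\ref{lem:XG}, $\F{Ext}(\V e_2/(1+\delta))$ holds and
$k(t)=t^2-\dist(t,G)^2$. So $s(t)=t^2$ and $H_j=F_j$.

(ii) A continuous function $s$ on $I$ is the squaring function iff
\begin{equation}\label{eq:square}
s(1)=1\quad\text{and}\quad
s(x)+s(y)=2s\Big(\frac{x+y}2\Big)+2s\Big(\frac{x-y}2\Big)
\quad(0\le y\le x\le1).
\end{equation}
For these equations give $s(0)=0$ and $s(x/2)=s(x)/4$, and then
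$s(j/2^m)=(j/2^m)^2$ by induction on $m$. Hence, by (\ref{eq:unnest}), being a
coding pair is expressed by an additive universal formula.

For a coding pair we have
\begin{equation}\label{eq:product}
xy=2s\Big(\frac{x+y}2\Big)-\frac{s(x)+s(y)}2\qquad(x,y\in I).
\end{equation}
As $I$ is closed under products, repeated use of this identity expresses every
monomial. Relativise the quantifiers of $\theta$ to $I$, rewrite its polynomials
in this way, and replace its predicates by the equations defining the $H_j$.
The only non-additive terms left have the form $t\V u$, where
$\V u=\V b/(1+\delta)$ and $t$ takes values in $I$. Remove them, innermost first,
by (\ref{eq:unnest}), choosing the quantifier that matches the last block of
$\theta$. Finally, conjoin the formula defining coding pairs.
\Done

\subsection{Forcing a coordinate frame by a universal sentence}

A universal sentence cannot directly assert that a coding pair exists. In a
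fixed dimension it can, however, force the norm to be close to the 1-norm, and
Brouwer's theorem will then supply the vectors we need.

\begin{Lemma}\label{lem:frame}
For each finite $d\ge2$ there are a rational $\delta\in(0,1/16]$, an additive
quantifier-free formula $\F{Frame}(\V v_1,\ldots,\V v_d)$ and an additive
universal sentence $\F{Near}$ such that:
\begin{itemize}
\item[(i)] $\F{Frame}$ has a solution in every $d$-dimensional model of $\F{Near}$;
\item[(ii)] every $\X_G$ satisfies $\F{Near}$, and the solutions of $\F{Frame}$
in $\X_G$ are exactly the signed permutations of the standard basis.
\end{itemize}
\end{Lemma}
\Proof
We measure $d\times d$ matrices by their operator norm on $\ell_1^d$. The sign
vectors $\xi_1=(1,\ldots,1)$ and $\xi_i=\xi_1-2\V e_i$, $2\le i\le d$, form a
basis of $\R^d$. Obtain $\V w_{ij}$ from $2\xi_i$ by multiplying its $j$-th
coordinate by $3/2$. For each $i$ the vectors $\V w_{i1},\ldots,\V w_{id}$ also
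form a basis, so
\[
\Lambda(S)=(\ip{\xi_i,S\V w_{ij}})_{i,j}
\]
is a linear automorphism of the space of matrices. Let $\rho=1/(2d+1)$. If
$\|S\|\le\rho$, then $\|S\V w_{ij}\|_1\le1$. So the coordinates of
$(\Id+S)\V w_{ij}$ have the signs of $\xi_i$ and absolute values in $[1,4]$, and
\begin{equation}\label{eq:linear}
\|(\Id+S)\V w_{ij}\|_1=2d+1+\Lambda(S)_{ij}.
\end{equation}

Suppose that a matrix $T$ satisfies $\|T\V e_j\|_1\le1$ for all $j$ and
$\|T\xi\|_1\ge d$ for all $\xi\in\{\pm1\}^d$. Then its columns are unit vectors
with disjoint supports, so it is a signed permutation matrix. By compactness
there is a rational $\eta>0$ such that the weaker inequalities
$\|T\V e_j\|_1\le1+\eta$ and $\|T\xi\|_1\ge d-2\eta$ place $T$ within $\rho$ of
a signed permutation matrix. Writing $T\V x$ for $\sum_jx_j\V v_j$, define
\[
\F{Frame}:=\bigwedge_j\|T\V e_j\|\le1+\eta\ \land\
\bigwedge_{\xi\in\{\pm1\}^d}\|T\xi\|\ge d-\eta\ \land\
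\bigwedge_{i,j}\|T\V w_{ij}\|=2d+1.
\]

{\em Solutions in $\X_G$.} Assume $\delta\le\eta/d$. By Lemma~\ref{lem:XG}(i),
each signed permutation of the standard basis is a solution. Conversely, a
solution $T$ has $\|T\V e_j\|_1\le1+\eta$ and
$\|T\xi\|_1\ge(d-\eta)/(1+\delta)\ge d-2\eta$. So $T=P(\Id+S)$ with $P$ a signed
permutation matrix and $\|S\|\le\rho$. Lemma~\ref{lem:XG}(i) and
(\ref{eq:linear}) give $\Lambda(S)=0$, whence $T=P$.

{\em Solutions near $\ell_1^d$.} Let $p$ be a norm on $\R^d$ with
$\|\cdot\|_1\le p\le(1+\epsilon)\|\cdot\|_1$. On the ball $\|S\|\le\rho$, the
continuous map
\[
\Phi(S)=\Lambda^{-1}\Big(\big(\|(\Id+S)\V w_{ij}\|_1
-p((\Id+S)\V w_{ij})\big)_{i,j}\Big)
\]
satisfies $\|\Phi(S)\|\le c\epsilon$, where $c$ depends only on $d$. Fix
$\epsilon>0$ so small that $c\epsilon\le\rho$, $dc\epsilon\le\eta$ and
$(1+\epsilon)(1+c\epsilon)\le1+\eta$. By Brouwer's theorem $\Phi$ has a fixed
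point $S$. Then $T=\Id+S$ satisfies the equations in $\F{Frame}$ by
(\ref{eq:linear}), and the inequalities because $\|S\|\le c\epsilon$. Thus
$\F{Frame}$ has a solution in every space whose Banach--Mazur distance from
$\ell_1^d$ is less than $1+\epsilon$.

{\em Excluding the other spaces.} Let $\mathcal N$ be the set of norms $p$ on
$\R^d$ with $\|\cdot\|_\infty\le p\le\|\cdot\|_1$ whose Banach--Mazur distance
from $\ell_1^d$ is at least $1+\epsilon$. By the Arzel\`a--Ascoli theorem it is
compact under uniform convergence on bounded sets. By Auerbach's lemma, every
$d$-dimensional space at distance at least $1+\epsilon$ from $\ell_1^d$ is
isometric to a member of $\mathcal N$.

For $p\in\mathcal N$ and $m\ge1$, let $\beta_{p,m}(\V v_1,\ldots,\V v_d)$ be a
conjunction of inequalities $r<\|T\V x\|<r'$, one for each $\V x\in\mathbb Z^d$
with $\|\V x\|_\infty\le m$, where the rationals $r,r'$ are chosen so that
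$r<p(\V x)<r'<r+1/m$. There is an $m=m(p)$ for which $\beta_{p,m}$ has no
solution under any norm between $\|\cdot\|_1$ and $(1+1/m)\|\cdot\|_1$.
Otherwise we would obtain a bounded sequence of solutions $T_m$. A limit point
$T$ would satisfy $\|T\V x\|_1=p(\V x)$ on $\mathbb Z^d$, hence on $\R^d$, making
$p$ isometric to the 1-norm.

The norms under which the standard basis satisfies $\beta_{p,m(p)}$ form an open
neighbourhood of $p$. Choose $p_1,\ldots,p_l$ whose neighbourhoods cover
$\mathcal N$, and put
\[
\F{Near}:=\forall\V v_1\ldots\V v_d\,\bigwedge_{i=1}^l\lnot\beta_{p_i,m(p_i)}.
\]
Then (i) holds, and (ii) holds for every positive rational $\delta$ not
exceeding $1/16$, $\eta/d$ or any $1/m(p_i)$.
\Done

\begin{Theorem}\label{thm:finite}
Satisfiability of additive sentences is:
\begin{itemize}
\item[(i)] $\Sigma^1_n$-hard for $\forall_n$ sentences in dimension $d$, where
$n\ge1$ and $2\le d<\infty$;
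\item[(ii)] $\Sigma^1_n$-hard for $\forall_n$ sentences in the class of
finite-dimensional spaces, where $n\ge2$;
\item[(iii)] $\Sigma^1_1$-hard for $\exists\forall$ sentences in each class of
normed spaces in Table~\ref{tab}.
\end{itemize}
\end{Theorem}
\Proof
We reduce the problem of Theorem~\ref{thm:closed}. For (i), fix $\delta$,
$\F{Frame}$ and $\F{Near}$ as in Lemma~\ref{lem:frame}, and map a $\forall_n$
sentence $\theta$ to the $\forall_n$ sentence
\[
\F{Near}\land\forall\V v_1\ldots\V v_d\,
\big(\F{Frame}(\V v_1,\ldots,\V v_d)\Rightarrow\theta^*(\V v_1,\V v_2)\big).
\]
A $d$-dimensional model contains a solution of $\F{Frame}$, and so a pair coding
a closed model of $\theta$. Conversely, if $\theta$ has a closed model, then
$\theta^*(\V e_1,\V e_2)$ holds in some $\X_G$. Every solution of $\F{Frame}$ in
$\X_G$ is the image of the standard basis under a linear isometry, so $\X_G$
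satisfies the sentence.

For (ii), use the same argument with $d=2$ and with
$\exists\V v_1\V v_2\,\F{Frame}(\V v_1,\V v_2)$ in place of $\F{Near}$. For (iii),
map a universal $\theta$ to $\exists\V a\,\V b\,\theta^*(\V a,\V b)$. If this has a
model, then $\theta$ has a closed model. If $\theta$ has a closed model, the
sentence holds in $\X_G\oplus_1W$, where $\X_G$ is a suitable plane and $W$ is
any Banach space.
\Done

\section{Infinite-dimensional Banach spaces}\label{sec:banach}

We now use completeness to gain one real quantifier. A universal condition will
attach a convergent series to each infinite branch of a tree, and will also
forbid the sum of that series.

\begin{Theorem}\label{thm:banach}
Satisfiability of additive $\exists\forall$ sentences in infinite-dimensional
Banach spaces is $\Sigma^1_2$-hard.
\end{Theorem}
\Proof
Let $S\subseteq\N$ be $\Sigma^1_2$. There are uniformly recursive non-empty trees
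$R_e$ of pairs $(\tau,\sigma)$ of strings of equal length, $\tau$ over $\{0,1\}$
and $\sigma$ over $\N$, such that $e\in S$ iff for some $\alpha\in\{0,1\}^\N$ the
tree
\[
T_\alpha=\{\sigma\mid(\alpha|l,\sigma)\in R_e,\text{ where }l=|\sigma|\}
\]
has no infinite branch. Put $\epsilon_l=4^{-l-1}$, $p_m=\frac12+2^{-m-1}$ and
$c_\sigma=1/(3+\#\sigma)$, where $\#$ is a recursive injection of strings into
$\N$. The numbers $p_m$ and $c_\sigma$ are distinct and accumulate only at
$\frac12$ and $0$. Take $q_\tau$ and $\F{Path}$ from Section~\ref{sec:closed},
with $B=8$, and take $d=2$ and $\delta=1/16$ in Lemma~\ref{lem:translate}.

{\em The sentence.} With vector parameters $\V a,\V b,\V f,\V g,\V h$ and
$\V w_1,\ldots,\V w_5$, define
\begin{align*}
\F{Dom}(\V x)&:=\|\V x\|\le1\land
\bigwedge_{i=1}^5\|\V x+\V w_i\|=\|\V x-\V w_i\|,\\
\F C(\V x,t)&:=\F{Dom}(\V x)\land\|\V g+\V x+t\V f\|=\|\V h+\V x+t\V f\|.
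\end{align*}
Let $\phi_e$ assert that there are parameters satisfying
$(\F{Int}\land\F{Path})^*(\V a,\V b)$, $\F{Ext}(\V f)$ and the following
conditions for all vectors $\V x,\V z$. Here $A$ is the predicate coded by
$(\V a,\V b)$.
\begin{itemize}
\item[(B1)] $\F{Dom}(\V x)\Rightarrow\F C(\V x,p_0)$.
\item[(B2)] For all $m$: $\F C(\V x,p_m)\land\F C(-\V x,p_m)\Rightarrow
\F C(\V x,p_{m+1})\lor\F C(-\V x,p_{m+1})$.
\item[(B3)] $\F C(\V 0,c_\emptyset)$.
\item[(B4)] For all $(\tau,\sigma m)\in R_e$, where $\sigma m$ is $\sigma$
followed by the number $m$:
\begin{multline*}
A(q_\tau)\land\F C(\V x,c_\sigma)\land\F C(\V z,p_m)\land\F C(-\V z,p_m)
\land\|\V z\|=\epsilon_{|\sigma|}\\
\Rightarrow\F C(\V x+\V z,c_{\sigma m})\lor\F C(\V x-\V z,c_{\sigma m}).
\end{multline*}
\item[(B5)] $\lnot\F C(\V x,0)$.
\end{itemize}
The rational parameters in (B2) and (B4) range over r.e.\ sets. By
Lemma~\ref{lem:re} and the translation in Lemma~\ref{lem:translate}, these sets
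have additive existential definitions in terms of $\V a,\V b$. So each scheme
becomes one universal formula. The remaining multiples of $\V b$ and $\V f$ are
removed by (\ref{eq:unnest}). Thus $\phi_e$ is an additive $\exists\forall$
sentence, computable from $e$.

{\em If $\phi_e$ holds in an infinite-dimensional Banach space $V$, then
$e\in S$.} Fix the parameters. The formula $\F C$ defines a closed subset of
$V\times I$. The sets $P_m=\{\V x\mid\F C(\V x,p_m)\}$ are therefore closed, and
they contain $\V 0$ by (B1) and (B2).

We claim that for all $m$ and $0<r\le1$ there is $\V z$ with $\|\V z\|=r$ and
$\pm\V z\in P_m$. The $m+5$ functions
\[
\|\V z+\V w_i\|-\|\V z-\V w_i\|\quad(1\le i\le5),\qquad
\dist(\V z,P_j)-\dist(-\V z,P_j)\quad(1\le j\le m)
\]
are continuous and odd. By the Borsuk--Ulam theorem they have a common zero
$\V z$ on the sphere of radius $r$ in any subspace of dimension $m+6$. By (B1),
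$\pm\V z\in P_0$. If $\pm\V z\in P_{j-1}$ with $j\le m$, then (B2) puts one of
$\pm\V z$ in $P_j$. The two are equidistant from this closed set, so both lie in
it. This proves the claim.

By $\F{Path}$ there is $\alpha$ with $A(q_{\alpha|l})$ for all $l$. Suppose
$T_\alpha$ has an infinite branch $\beta$. Using (B3), (B4) and the claim, choose
vectors $\V x_l$ with $\F C(\V x_l,c_{\beta|l})$ and
$\|\V x_{l+1}-\V x_l\|=\epsilon_l$. As $V$ is complete, they converge to some
$\V x$. Since $c_{\beta|l}\to0$, we get $\F C(\V x,0)$, contrary to (B5). Hence
$e\in S$.

{\em If $e\in S$, then $\phi_e$ has an infinite-dimensional Banach model.} Fix
$\alpha$ such that $T_\alpha$ has no infinite branch. We first find a closed set
with the properties required of $\F C$. Let $D$ be the unit ball of $\ell_2$,
and for $\V x=(x_1,x_2,\ldots)$ let $r_m(\V x)=(\sum_{j>m}x_j^2)^{1/2}$. Put
$P_0=D$ and
\[
P_m=\{\V x\in D\mid x_1=\cdots=x_{m-1}=0,\ x_m\ge0\}\qquad(m\ge1).
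\]
For $\sigma\in T_\alpha$ of length $l$, put
\[
C_\sigma=\Big\{\V x\in D\ \Big|\ |\V x|\le\sum_{j<l}\epsilon_j,\text{ and }
r_{\sigma(i)}(\V x)\ge\epsilon_i-\sum_{i<j<l}\epsilon_j\text{ for all }i<l\Big\},
\]
and put $C_\sigma=\emptyset$ for other $\sigma$. Let $C\subseteq D\times I$ be the
closure of the union of the sets $P_m\times\{p_m\}$ and
$C_\sigma\times\{c_\sigma\}$. Its sections at $p_m$ and $c_\sigma$ are $P_m$ and
$C_\sigma$.

Read $\F{Dom}$, $\F C$ and $A$ as $D$, $C$ and $A_\alpha$. Then (B1)--(B3) are
immediate. The hypotheses of (B4) imply $\sigma m\in T_\alpha$ and
$r_m(\V z)=|\V z|=\epsilon_l$, where $l=|\sigma|$. As $r_m$ is a seminorm,
$r_m(\V x\pm\V z)\ge\epsilon_l$ for one choice of sign. The norm and the other
seminorms change by at most $\epsilon_l$, so that choice lies in $C_{\sigma m}$.

If (B5) failed, there would be a convergent sequence $\V x_k\in C_{\sigma_k}$
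with the $\sigma_k\in T_\alpha$ distinct. We have
$r_{\sigma_k(i)}(\V x_k)\ge2\epsilon_i/3$ for $i<|\sigma_k|$, while $r_m\to0$
uniformly on compact sets. So for each $i$ the numbers $\sigma_k(i)$ are bounded.
The initial segments of the $\sigma_k$ then form an infinite, finitely branching
subtree of $T_\alpha$, which is impossible by K\"onig's lemma.

It remains to encode $C$ in a norm. Adjoin three further orthonormal vectors
$\V f,\V g,\V h$ to $\ell_2$. In the resulting Hilbert space, let
\[
U=\{\V u\mid|\V u|=1,\ |\ip{\V u,\V g}|\le\tfrac12\}\ \cup\
\Big\{\pm\frac{\V g+\V x+t\V f}{|\V g+\V x+t\V f|}\ \Big|\ (\V x,t)\in C\Big\}.
\]
On the second part $|\ip{\V u,\V g}|\ge1/\sqrt3>1/2$, and $(\V x,t)$ is recovered
continuously from $\V u/\ip{\V u,\V g}$. Hence $U$ is closed. Let $\Y$ be this
space with the norm $\|\V y\|=\sup_{\V u\in U}\ip{\V y,\V u}$. Every direction
makes an angle of at most $\pi/3$ with a member of $U$, so
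$|\V y|/2\le\|\V y\|\le|\V y|$ and $\Y$ is a Banach space. For $|\V y|=1$ we have
$\|\V y\|=1-\frac12\inf_{\V u\in U}|\V y-\V u|^2$, which is 1 iff $\V y\in U$. This
has two consequences.
\begin{itemize}
\item The two norms agree where $|\ip{\V y,\V g}|\le|\V y|/2$. In particular they
agree on $\ell_2$ and near $\V f$, so $\V f$ is an extreme point of the unit ball.
\item For $(\V x,t)\in D\times I$, we have
$\|\V g+\V x+t\V f\|=\|\V h+\V x+t\V f\|$ iff $(\V x,t)\in C$.
\end{itemize}

Take $V=\X_G\oplus_1\Y$, where $(\V a,\V b)=(\V e_1,\V e_2)$ codes a model of
$\F{Int}$ with $A=A_\alpha$ in the plane $\X_G$. Let
\[
(\V w_1,\ldots,\V w_5)=(\V e_1,\ \V e_2,\ 10\V f,\ 10\V h,\ 10\V h+\V g).
\]
We check that $\F{Dom}$ defines $D$. Let $(\V v,\V y)\in V$ have norm at most 1.
Since $\|\cdot\|_G$ is strictly increasing in the absolute value of each
coordinate, the equations for $\V w_1,\V w_2$ hold iff $\V v=\V 0$. For $i\ge3$,
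the bound $|\V y|\le2$ gives $|\ip{\V y\pm\V w_i,\V g}|\le3$ and
$|\V y\pm\V w_i|\ge8$. So the two norms agree at $\V y\pm\V w_i$, and the equation
for $\V w_i$ says $\ip{\V y,\V w_i}=0$. These three equations hold iff
$\V y\in\ell_2$. Thus $\F{Dom}$ defines $D$, $\F C$ defines $C$, and $V$ satisfies
$\phi_e$.
\Done

\section{The $\exists\forall$ fragments and third-order arithmetic}
\label{sec:third}

For the remaining lower bounds we make arbitrary relations on $I$ existentially
definable.

\begin{Lemma}\label{lem:relations}
Given positive integers $r_1,\ldots,r_m$, one can compute additive existential
formulas $\rho_j(x_1,\ldots,x_{r_j})$ of $\LL_M$ (resp.\ $\LL_N$) with the
following property. For any relations $R_j\subseteq I^{r_j}$, $1\le j\le m$, there
is a complete metric space (resp.\ an infinite-dimensional Banach space) in
which each $\rho_j$, restricted to $I^{r_j}$, defines $R_j$.
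\end{Lemma}
\Proof
Choose rational affine injections $\lambda_{ji}:I\to[1,11/10]$, for $j\le m$ and
$1\le i\le r_j$, with disjoint images. Work in a sufficiently large
infinite-dimensional Hilbert space $H$. For each $j$ and each
$(a_1,\ldots,a_{r_j})\in R_j$, take new members $\V o_0,\ldots,\V o_{r_j}$ of a
fixed orthonormal set. Form a {\em star} with centre $\V y_0=\V o_0$ and leaves
\[
\V y_i=\gamma_i\V o_0+\sqrt{1-\gamma_i^2}\,\V o_i,\qquad
\gamma_i=1-\tfrac12\lambda_{ji}(a_i)^2\in(0,\tfrac12].
\]
Then $|\V y_0-\V y_i|=\lambda_{ji}(a_i)$. Let $M$ consist of all the stars and one
more member of the orthonormal set. Distinct points of $M$ have inner product
in $[0,\frac12]$. So they are at least 1 apart and $M$ is complete. Unless they
are the centre and a leaf of one star, their inner product is at most $\frac14$
and their distance exceeds $11/10$. Hence in $M$ the formula
\begin{equation}\label{eq:star}
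\exists\V p_0\ldots\V p_{r_j}\ \bigwedge_{i=1}^{r_j}
d(\V p_0,\V p_i)=\lambda_{ji}(x_i)
\end{equation}
defines $R_j$ on $I^{r_j}$. This is clear for $r_j=1$. For $r_j\ge2$, the point
$\V p_0$ has two distinct neighbours within $11/10$, so it is a centre and the
other $\V p_i$ are its leaves.

For the Banach space, adjoin a unit vector $\V o$ orthogonal to $H$. Put
$\V u_{\V y}=(4\V o+3\V y)/5$, $U=\{\pm\V u_{\V y}\mid\V y\in M\}$ and $c=24/25$, and
use the equivalent norm
\[
\|\V v\|=\max\Big\{|\V v|,\ c^{-1}\sup_{\V u\in U}\ip{\V v,\V u}\Big\}.
\]
For $\V y\ne\V y'$ we have $16/25\le\ip{\V u_{\V y},\V u_{\V y'}}\le41/50$. We need
two facts.
\begin{itemize}
\item[(a)] If $|\V v|\le1$, at most one $\V u\in U$ has $\ip{\V v,\V u}>0.955$.
For distinct members of $U$ satisfy $|\V u+\V u'|\le\sqrt{3.64}<1.91$.
\item[(b)] If $\V w$ is orthogonal to $\V o$ or to a member of $U$, then
$\|\V w\|=|\V w|$. For each $\V u'\in U$ has inner product at least $3/5$ in
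absolute value with that unit vector, so $|\ip{\V w,\V u'}|\le\frac45|\V w|$.
\end{itemize}
We claim that the set $cU$ is defined by
\[
\F{Cen}(\V p):=\exists\V w\,\big(\|\V p\|=\|\V p+\V w\|=\|\V p-\V w\|=1
\land\|\V w\|=7/25\big).
\]
If $\V p=c\V u$, take $\V w$ orthogonal to $\V u$ with $|\V w|=7/25$. Then
$|\V p\pm\V w|=1$, and (a) and (b) give $\F{Cen}(\V p)$. Conversely, let $\V w$
witness $\F{Cen}(\V p)$. The parallelogram law gives $|\V p|^2+|\V w|^2\le1$. So
$|\V p|<1$ and $\sup_{\V u\in U}\ip{\V p,\V u}=c$. By (a) the supremum is attained
at some $\V u$. Since $\ip{\V p\pm\V w,\V u}\le c$, the vector $\V w$ is orthogonal
to $\V u$, and $|\V w|=7/25$ by (b). Hence $|\V p|\le c$, and so $\V p=c\V u$.

By (b), $\|c\V u_{\V y}-c\V u_{\V y'}\|=\frac{72}{125}|\V y-\V y'|$, while
$\|c\V u_{\V y}+c\V u_{\V y'}\|\ge8c/5>1$. So we obtain the required formula from
(\ref{eq:star}) by restricting its quantifiers to $\F{Cen}$ and replacing
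$d(\V p_0,\V p_i)$ by $\frac{125}{72}\|\V p_0-\V p_i\|$.
\Done

\begin{Theorem}\label{thm:third}
Satisfiability of additive $\forall\exists$ sentences is $\Sigma^2_1$-hard in any
class of metric spaces that includes the complete ones, and in any class of
normed spaces that includes the infinite-dimensional Banach spaces.
\end{Theorem}
\Proof
Let a $\Sigma^2_1$ sentence be given. We first construct a first-order sentence
$\chi$, with variables ranging over $I$ and built from rational linear
inequalities and relation symbols, that holds for some choice of relations on
$I$ iff the given sentence is true.

Require one binary relation to be the graph of a continuous function
$s:I\to I$ satisfying (\ref{eq:square}). Then (\ref{eq:product}) defines
multiplication. Require a unary relation $Z$ to satisfy $\F{Int}$, so that r.e.\
sets of rational tuples are definable by Lemma~\ref{lem:re}. Represent $m\in\N$
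by $1/(m+1)$ and $\alpha\in\{0,1\}^\N$ by $\val(\alpha)$, with $B=8$. A number $x$
represents some $\alpha$ iff for each $m$ there is a binary string $\tau$ of
length $m+1$ with $\val(\tau)\le x\le q_\tau$. In that case $\tau$ is unique and
ends in $\alpha(m)$. So numbers, their arithmetic, sets of numbers and membership
are all definable. A further unary relation symbol stands for the third-order
variable. This gives $\chi$.

Write $\chi$ using $\lnot$, $\land$ and $\exists$, and let $\bar x$ list all its
variables. For each subformula $\psi$ introduce a new relation symbol
$R_\psi(\bar x)$. Take the universal closures over $I$ of $R_\chi(\bar x)$ and of
all applicable instances of
\begin{align*}
R_\psi(\bar x)&\Leftrightarrow\psi\quad(\psi\text{ atomic}),&
R_{\lnot\psi}(\bar x)&\Leftrightarrow\lnot R_\psi(\bar x),\\
R_{\psi\land\psi'}(\bar x)&\Leftrightarrow R_\psi(\bar x)\land R_{\psi'}(\bar x),&
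R_{\exists x_i\psi}(\bar x)&\Leftrightarrow\exists x_i\in I\ R_\psi(\bar x).
\end{align*}
These conditions can be met by relations on $I$ iff $\chi$ can. Now replace every
relation symbol, old or new, by its formula from Lemma~\ref{lem:relations}. Each
condition becomes the universal closure of a Boolean combination of existential
formulas. Their conjunction is therefore an additive $\forall\exists$ sentence
$\phi$. In any model of $\phi$, the formulas $\rho_j$ define relations on $I$ that
satisfy $\chi$. Conversely, if $\chi$ is satisfiable, Lemma~\ref{lem:relations}
gives a model of $\phi$ in the stated class.
\Done

Theorem~\ref{thm:main} now follows from Section~\ref{sec:lang} and
Theorems~\ref{thm:finite}, \ref{thm:banach} and~\ref{thm:third}, by taking
negations and using the inclusions
$\exists_2\subseteq\exists_n\subseteq\forall_{n+1}$ for $n\ge2$.

\section{Related work and concluding remarks}\label{sec:remarks}

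The undecidability of the theories of metric and normed spaces goes back to
Bondi; see the account in \cite[\S9]{SAH}. The closest results to ours are those
of \cite[\S\S4, 5.2, 8]{SAH} and \cite{Ar1}. Both papers prove undecidability for
implications between universal sentences of $\LL_N$. For $n=1$, the sentence
used for Theorem~\ref{thm:finite}(ii) is the negation of such an implication,
and it can be formed for any finite $d\ge2$. So that fragment is
$\Pi^1_1$-complete for the classes in the first three rows of Table~\ref{tab}.
In another direction, Arthan \cite{Ar2} proves undecidability over arbitrary
ordered fields. Our arguments depend on the scalars being the real numbers.

Several of our devices have precedents. Expressing collinearity by equality in
the triangle inequality, and interpreting higher-order arithmetic by digit
expansions, follow \cite{SAH,Ar1}. The norm (\ref{eq:norm}) is built on the
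convex function $t^2-\dist(t,G)^2$, familiar from Asplund's work \cite{Asp}.
Brouwer's theorem is a standard way to find exact configurations in a perturbed
norm \cite{SV,Kil}. The extra quantifier in Theorem~\ref{thm:banach} is analogous
to the one found by Marcone \cite{Mar} for better quasi-orders and by Sabok
\cite{Sab} for Ramsey positive sets, and the series in its proof is of the kind
used in lethargy theorems of approximation theory \cite{Sha}. Naming
subformulas, as in Theorem~\ref{thm:third}, is Skolem's normal form construction.

We have not determined the degrees of the purely existential theories of
infinite-dimensional normed spaces and Banach spaces. Lemma~\ref{lem:upper}
places them in $\Pi^1_1$ and $\Pi^1_2$ respectively. The obstacle is geometric.
Consider this exact finite form of Dvoretzky's theorem:
\begin{quote}
$(*)$ For every infinite-dimensional normed (resp.\ Banach) space $V$ and every
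finite set $F\subseteq\R^m$, there is a linear map $T:\R^m\to V$ with
$\|T\V x\|=|\V x|$ for all $\V x\in F$.
\end{quote}
If $(*)$ holds, the corresponding existential theory is that of $\ell_2$, which
is decidable by \cite[\S6]{SAH}. To see this, take an existential sentence true
in $\ell_2$ and rewrite its vector equations using the norm. Let $F$ be the set
of values of its vector terms under a satisfying assignment. Then $T$ carries
that assignment to a satisfying assignment in $V$.

A proof of undecidability for either entry would therefore refute the
corresponding form of $(*)$. A proof of $(*)$ would answer Ostrovskii's question
whether every finite subset of $\ell_2$ embeds isometrically in every
infinite-dimensional Banach space. The answer is known to be positive for
affinely independent sets \cite{Shk,Kil}; to our knowledge the general question
is open.

\end{document}
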